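\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\wH}{\widehat H}
\renewcommand{\Re}{\operatorname{Re}}

\title{Collisions and non-unique limits of Ginzburg--Landau vortices in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ginzburg--Landau heat flow in the plane as the size of the vortex cores tends to zero. By a theorem of Bethuel, Orlandi and Smets, along subsequences the vortices follow an ODE, apart from finitely many times at which they collide or split. This leaves open which collisions take place, and whether the limit is determined by its initial state when all initial degrees are $\pm1$.

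We answer both questions. First, vortices of degrees $d_1,\dots,d_n$ can collide if and only if $(\sum d_i)^2<\sum d_i^2$. We obtain the collisions by comparing the Euler characteristics of the space of shapes and of its low-energy part.

Secondly, the limit is not unique. We give six vortices of degree $\pm1$ which merge into one vortex of degree two. By changing the initial positions by amounts which vanish in the limit, this vortex can be made to live for any prescribed time, finite or infinite, and then to split in any prescribed direction. The proof applies a degree argument to the second complex moment of the vorticity. For the limiting ODE, six is the least number of such vortices for which uniqueness fails.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the parabolic Ginzburg--Landau equation
\begin{equation}\label{GL}\tag{GL$_\e$}
 \frac{2}{|\log\e|}\,\partial_t u=\Delta u+\frac1{\e^2}\,u\,(1-|u|^2),
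 \qquad u:[0,\infty)\times\C\to\C .
\end{equation}
For small $\e$, a solution has modulus close to one outside a few small cores, the \emph{vortices}. A vortex has a position $z_i\in\C$ and a non-zero integer degree $d_i$. We call it \emph{simple} if $d_i=\pm1$. As $\e\to0$, the vortices formally obey
\begin{equation}\label{V}\tag{V}
\left\{\begin{aligned}
 &d_i^2\,\frac{dz_i}{dt}=\sum_{j\ne i}d_id_j\,\frac{z_i-z_j}{|z_i-z_j|^2},
 \qquad i=1,\dots,n,\\
 &+\text{ collisions and splittings which conserve the degree.}
\end{aligned}\right.
\end{equation}
Definition~\ref{d:V} makes \eqref{V} precise. We write $\bz=(z_1,\dots,z_n)$, and record four features of the ODE.
\begin{itemize}
\item \emph{Gradient flow.} In the norm $\|\bz\|^2=\sum d_i^2|z_i|^2$, it is the gradient flow of the Kirchhoff energy
\begin{equation}\label{H}
 H(\bz)=-\log|F(\bz)|,\qquad F(\bz):=\prod_{i<j}(z_i-z_j)^{d_id_j}.
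\end{equation}
\item \emph{Complex structure.} The function $F$ is rational and homogeneous of degree
\[
 \Gamma:=\sum_{i<j}d_id_j=\frac12\Big(\big(\textstyle\sum_i d_i\big)^2-\sum_i d_i^2\Big).
\]
\item \emph{Moments.} The first moment $\sum d_i^2z_i$ is constant, and $\frac d{dt}\|\bz\|^2=2\Gamma$.
\item \emph{Symmetries.} Translations, rotations, reflections and the scaling $\bz(t)\mapsto\lambda\bz(t/\lambda^2)$ map solutions to solutions.
\end{itemize}

Our aim is to decide whether \eqref{GL} singles out one solution of \eqref{V} when the initial vortices are simple. We show that it does not, and in an explicit example we find all of its limits. This requires an understanding of the collisions in \eqref{V}, and we characterize those for arbitrary degrees.

\subsection{Motivation}

For well-prepared data with simple vortices, the ODE was derived from \eqref{GL} up to the first collision by Lin \cite{Lin96} and by Jerrard and Soner \cite{JS98}; see also \cite{SS04a}. Serfaty \cite{Ser07} extended the motion law past collisions of vortices of opposite degree. Bethuel, Orlandi and Smets \cite{BOS05,SBO07,BOS07} developed a theory for all times under an energy bound alone. Their result, Theorem~\ref{t:BOS} below, gives convergence along a subsequence. It allows for vortices of higher degree, and it says neither when nor in which direction these split.

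If such a vortex is present initially, then one expects the limit to depend on details inside its core, since radial vortices of higher degree are unstable \cite{Mir95}. The question is whether the same ambiguity can \emph{develop} from well-separated simple vortices. If it could not, then one could describe the limit for all times by a particle system in which opposite degrees annihilate.

In two related settings this description works. On the line, van Meurs, Peletier and Po\v z\'ar \cite{vMPP22} prove that colliding particles have alternating signs. At most one of them survives, and the system with annihilation is well posed. In the plane with Brownian noise, van Meurs and Tardy \cite{vMT26} prove that all collisions are between two particles, and obtain strong well-posedness.

Less is known about the deterministic planar ODE. The second moment gives algebraic constraints on collisions \cite{SBO07,BOS07}. For simple vortices, \cite[Thm.~2.4]{XBS18} states that a colliding group has $\Gamma<0$, and that $\Gamma<0$ forces \emph{some} subgroup to collide. That paper also contains symmetric examples. The closest result to ours is an announcement in \cite[Sec.~1.3]{vMT26}: forthcoming work of van Meurs, Murokawa and Oshikawa shows that the ODE has collisions of total degree at least two in absolute value, so that it has no natural unique continuation. We have not seen that work, and we claim no priority for the existence of such a collision. We know of no earlier criterion for collisions which is both necessary and sufficient, and of no non-uniqueness result for the limit of \eqref{GL} with simple initial vortices.

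\subsection{Collisions in the ODE}

Our first main result says that the second moment is the only obstruction to a collision.

\begin{mthm}\label{mA}
(See Theorem~\ref{t:V} and Corollary~\ref{c:V}.)
Let $n\ge2$. A group of vortices of degrees $d_1,\dots,d_n$ collides at one point in some solution of \eqref{V} if and only if $\Gamma<0$. It emerges from one point in some solution if and only if $\Gamma>0$. In particular, $p$ vortices of degree $+1$ and $q$ of degree $-1$ can collide if and only if
\begin{equation}\label{pq}
 (p-q)^2<p+q .
\end{equation}
For at most five simple initial vortices, \eqref{V} has exactly one solution.
\end{mthm}

The difficulty in producing a collision of all $n$ vortices is that smaller groups tend to collide earlier. One may look for self-similar solutions, which are critical points of a rescaled energy. For holomorphic functions such as $F$ with generic exponents, critical points are counted by an Euler characteristic \cite{Var95,OT95}. Integer degrees are not generic, however. A subgroup with $\Gamma=0$, such as three positive vortices and a negative one, can be arbitrarily small at bounded energy, and then compactness is lost. We therefore look for a trajectory rather than a critical point. If there were no collision of all vortices, then the flow would retract the space of shapes onto its low-energy part. These two spaces turn out to have Euler characteristics $\pm(n-2)!$ and $0$.

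\subsection{The limit $\e\to0$}

By Theorem~\ref{mA}, the smallest group of simple vortices which can collide with total degree two has $(p,q)=(4,2)$. Let $\ba^\circ$ be the configuration with
\begin{equation}\label{a0}
 \text{degree $-1$ at }\pm\sqrt3,\qquad
 \text{degree $+1$ at }\pm(\sqrt5+\sqrt2)\ \text{ and at }\pm i\sqrt{\sqrt{10}-1}.
\end{equation}
It shrinks self-similarly to the origin at time $\tau:=9+3\sqrt{10}$. For $\sigma\in[\tau,\infty]$ and $\omega\in S^1$ we set
\begin{equation}\label{mu}
 \mu^{\sigma,\omega}(t):=
 \begin{cases}
  \sum_{i=1}^6 d_i\,\delta_{\sqrt{1-t/\tau}\,a_i^\circ} & \text{if } 0\le t<\tau,\\
  2\delta_0 & \text{if } \tau\le t\le\sigma,\\
  \delta_z+\delta_{-z},\ \text{ where } z^2=(t-\sigma)\,\omega, & \text{if } t>\sigma .
 \end{cases}
\end{equation}
These are all the solutions of \eqref{V} which start from $\ba^\circ$. Our second main result is that every one of them is a limit of \eqref{GL}.

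To state it, we let $u_\e[\ba]$ be the solution of \eqref{GL} whose initial datum is the usual product of vortex profiles centred at the points of $\ba$. Finite energy in the plane requires total degree zero, so the datum contains compensating vortices at a distance $R_\e\to\infty$, which do not appear in the limit. The details are in Section~\ref{s:data}. We locate the vortices by the Jacobian $Ju=\det\nabla u$.

\begin{mthm}\label{mB}
(See Theorem~\ref{t:main}.)
For every $\sigma\in[\tau,\infty]$ and every $\omega\in S^1$ there are configurations $\ba_\e\to\ba^\circ$ such that
\[
 Ju_\e[\ba_\e](t)\to\pi\mu^{\sigma,\omega}(t)\qquad\text{as $\e\to0$, for every } t\ge0 .
\]
\end{mthm}

Thus the limit is not unique, and a vortex of degree two which is made from simple ones can last for a positive time, or forever.

The proof does not follow the solution inside the core. Instead, we use that the single moment $\int x^2\,d\mu(T,x)\in\C$ determines $\sigma$ and $\omega$ whenever $T>\sigma$. Near $\ba^\circ$ we construct a loop of configurations for which \eqref{V} is uniquely solvable, and along which this moment winds around the origin. For $\e>0$ the corresponding moment of the Jacobian depends continuously on the initial positions. Hence it takes every value enclosed by the loop.

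\begin{mcor}\label{mC}
(See Corollary~\ref{c:pq}.)
Whenever \eqref{pq} holds and $p+q\ge2$, there is a limit of \eqref{GL} in which $p$ positive and $q$ negative simple vortices collide at one point. In particular, collisions of simple vortices produce every total degree.
\end{mcor}

\subsection{Discussion}

\paragraph{Selection principles}
All families in Theorem~\ref{mB} have the same core profile and the same limit at $t=0$. Hence no rule which only sees the limiting initial configuration can identify the limit of \eqref{GL}. Likewise, Theorem~\ref{t:six}\eqref{six:loop} shows that the planar particle system with annihilation has no solution map which is continuous at $\ba^\circ$.

\paragraph{Methods taken from elsewhere}
The use of second moments of clusters goes back at least to \cite{SBO07}. In \cite{vMPP22}, collisions are controlled by higher power sums, in whose derivatives the singular kernel cancels. We use a complex version of that cancellation to exclude collisions with $\Gamma=0$. The retraction and degree arguments are in the tradition of Wa\.zewski's method. The bound on the Morse index in Section~\ref{s:six} is the argument of Andreotti and Frankel \cite{AF59}, and the stopping argument in Lemma~\ref{l:neutral} follows \cite{SS04a}.

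\paragraph{What we do not prove}
We do not show that a vortex of degree three or more can persist after its formation. The collisions in Theorem~\ref{mA} are not claimed to be self-similar. Uniqueness for five vortices is a statement about \eqref{V}. General limits of \eqref{GL} contain an additional drift, which we exclude after a collision only for symmetric data.

\paragraph{Organization of the paper}
Section~\ref{s:V} defines solutions of \eqref{V} and proves Theorem~\ref{mA}. Section~\ref{s:six} analyses \eqref{V} near $\ba^\circ$. Section~\ref{s:GL} collects what we need about \eqref{GL}, and Section~\ref{s:lim} proves Theorem~\ref{mB} and Corollary~\ref{mC}.

\section{Solutions and collisions of (V)}\label{s:V}

Let $Y_n$ be the set of $\bz\in\C^n$ with distinct entries. A \emph{classical solution} is a curve in $Y_n$ which satisfies the ODE in \eqref{V}. We write $T_1(\ba)\in(0,\infty]$ for the maximal existence time of the classical solution which starts from $\ba$.

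\begin{defn}[Solution of (V)]\label{d:V}
Let $\mu(t)$, $t\ge0$, be finite sums of Dirac masses on $\C$ with integer weights. We call $\mu$ a solution of \eqref{V} if
\begin{enumerate}[(i)]
\item (Continuity) $t\mapsto\int\varphi\,d\mu(t)$ is continuous on $[0,\infty)$ for every $\varphi\in C_c(\C)$;
\item (ODE) there is a finite set $S$ such that, on each component of $(0,\infty)\setminus S$, we have $\mu(t)=\sum_{i=1}^nd_i\delta_{z_i(t)}$ for a classical solution $\bz$. Here $n\ge0$ and the non-zero degrees $d_i$ may depend on the component.
\end{enumerate}
\end{defn}

For a set $G$ of indices we put
\[
 D_G:=\sum_{i\in G}d_i,\qquad
 \Gamma_G:=\sum_{\substack{i,j\in G\\ i<j}}d_id_j,\qquad
 y_G:=\frac{\sum_{i\in G}d_i^2z_i}{\sum_{i\in G}d_i^2},\qquad
 M_G:=\sum_{i\in G}d_i^2|z_i-y_G|^2 .
\]
If $\bz(t)$ has a limit at an end point of its time interval, then we call $G$ a \emph{cluster} at that end point if $|G|\ge2$ and $G$ is a maximal set of indices whose positions have the same limit. A collision is \emph{total} if all vortices form one cluster. We call $\bz$ \emph{centred} if $\sum d_i^2z_i=0$.

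It will be convenient to separate size from shape. The function
\[
 \wH(\bz):=H(\bz)+\Gamma\log\|\bz\|
\]
is invariant under multiplication of $\bz$ by non-zero complex numbers. Gradients are taken with respect to $\|\cdot\|$.

\begin{lem}[Rescaled flow]\label{l:shape}
Let $\Gamma<0$, and let $\bz$ be the maximal classical solution from a centred $\ba$. Then $T_1(\ba)\le T_0(\ba):=\|\ba\|^2/(2|\Gamma|)$. In the time $s$ given by $ds=dt/\|\bz\|^2$, the shape $\xi:=\bz/\|\bz\|$ satisfies
\begin{equation}\label{shape}
 \frac{d\xi}{ds}=-\nabla\wH(\xi).
\end{equation}
The solution ends in a total collision if and only if $T_1=T_0$, and this holds if and only if $\xi$ is defined for all $s\ge0$.
\end{lem}

\begin{proof}
We have $\|\bz(t)\|^2=2|\Gamma|(T_0-t)$, and $\bz$ stays centred. This gives the first and the last statement. Since $\nabla H$ is homogeneous of degree $-1$, we find $d\xi/ds=-\nabla H(\xi)-\Gamma\xi$, which is \eqref{shape}.
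\end{proof}

\begin{thm}[Collisions]\label{t:V}
Let $n\ge2$, let $d_1,\dots,d_n$ be non-zero integers, and let $\bz$ be a classical solution on a bounded interval $(t_0,t_1)$.
\begin{enumerate}[(i)]
\item\label{V:len} \emph{(Finite length).} The curve $\bz$ has finite length. In particular it has limits at $t_0$ and $t_1$.
\item\label{V:nec} \emph{(Necessity).} Every cluster $G$ at $t_1$ has $\Gamma_G<0$, and if there is one, then $H(\bz(t))\to-\infty$ as $t\nearrow t_1$. Every cluster at $t_0$ has $\Gamma_G>0$.
\item\label{V:suf} \emph{(Sufficiency).} If $\Gamma<0$, then some classical solution with these degrees ends in a total collision. If $\Gamma>0$, then some classical solution with these degrees emerges from a single point.
\end{enumerate}
\end{thm}

The existence of the limits in Property~\eqref{V:len} is known \cite{SBO07,vMT26}. We need the finite length for the case $\Gamma_G=0$. Before the proof we draw the consequences for Definition~\ref{d:V}.

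\begin{cor}[Continuation]\label{c:V}
Let $\mu$ be a solution of \eqref{V}, let $t\ge0$ and $y\in\C$, and set $D:=\mu(t)(\{y\})$. The vortices which leave $y$ at time $t$ are as follows:
\begin{itemize}
\item none if $D=0$;
\item one vortex of degree $D$ if $|D|=1$;
\item one vortex of degree $D$ or two of degree $D/2$ if $|D|=2$.
\end{itemize}
In particular, a solution which starts from simple vortices is uniquely determined until a cluster with $|D_G|\ge2$ collides. This never happens if there are at most five vortices.
\end{cor}

\begin{proof}
By Property~\eqref{V:len} and the continuity of $\mu$, the degrees of the vortices which leave $y$ add up to $D$. If there are at least two of them, then Property~\eqref{V:nec} gives $\sum d_i^2<D^2$. This is impossible for $|D|\le1$. For $|D|=2$ it leaves only two simple vortices of the same sign.

As long as $|D|\le1$ at every point, the solution therefore continues as the classical solution from $\mu(t)$. Restarting in this way also gives existence, since each collision lowers the number of vortices. Finally, a colliding cluster of simple vortices has $D_G^2<|G|$, and $D_G$ has the parity of $|G|$. Hence $|D_G|\ge2$ requires $|G|\ge6$.
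\end{proof}

Theorem~\ref{mA} follows from Theorem~\ref{t:V} and Corollary~\ref{c:V}. Indeed, after a total collision one may continue with a single vortex at rest, or with none if the total degree is zero. Likewise, one may let a single vortex rest until it splits.

\begin{proof}[Proof of Theorem~\ref{t:V}]
Reversing time changes the sign of all products $d_id_j$ in the ODE, and thus replaces $F$, $H$ and $\Gamma$ by $1/F$, $-H$ and $-\Gamma$. The arguments below are unaffected by this. Hence we only treat $t_1$ in Property~\eqref{V:nec}, and $\Gamma<0$ in Property~\eqref{V:suf}.

\medskip
\emph{Property \eqref{V:len}.} Since $\|\bz\|^2$ is affine in $t$, the curve stays in a bounded open semialgebraic subset of $Y_n$. Up to its parametrization, it is a gradient trajectory of $e^{2H}=|F|^{-2}$, which is smooth and semialgebraic there. By Kurdyka's theorem \cite[Thm.~2]{Kur98}, the gradient trajectories of a semialgebraic $C^1$ function on a bounded open set have finite length.

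\medskip
\emph{Property \eqref{V:nec}.} Let $G$ be a cluster at $t_1$. We set $w_i:=z_i-y_G$ and $m:=\sum_{i\in G}d_iw_i$. The field $E(x):=\sum_{j\notin G}d_j/(x-z_j)$ of the other vortices is bounded near the cluster, and so is its derivative in $x$. The complex conjugate of the ODE reads
\begin{equation}\label{w}
 d_i^2\,\dot{\overline w}_i=\sum_{j\in G\setminus\{i\}}\frac{d_id_j}{w_i-w_j}+d_iE(z_i)-d_i^2\,\dot{\overline y}_G,\qquad i\in G .
\end{equation}
Summing over $G$ cancels the singular terms, and shows that $\dot y_G$ is bounded. Multiplying \eqref{w} by $w_i$ before summing, and using $\sum_Gd_i^2w_i=0$, we get
\begin{equation}\label{MG}
 \tfrac12\dot M_G=\Gamma_G+\Re\big(E(y_G)\,m\big)+O(M_G).
\end{equation}
Since $m=O(\sqrt{M_G})$ and $M_G\to0$, this excludes $\Gamma_G>0$.

Suppose that $\Gamma_G=0$. Then $D_G^2=\sum_Gd_i^2>0$. We multiply \eqref{w} by $w_i^2$ and sum. The singular terms now contribute
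\[
 \sum_{\substack{i,j\in G\\ i<j}}d_id_j(w_i+w_j)=\sum_{i\in G}d_iw_i\,(D_G-d_i)=D_G\,m ,
\]
and thus $D_G\,m=\sum_Gd_i^2w_i^2\,\dot{\overline w}_i+O(M_G)$. Hence $|m|\le CM_G(1+\|\dot\bz\|)$, and \eqref{MG} yields
\[
 \Big|\frac d{dt}\log M_G\Big|\le C\,(1+\|\dot\bz\|).
\]
The right-hand side is integrable by Property~\eqref{V:len}. This contradicts $M_G\to0$.

Therefore $\Gamma_G<0$. By \eqref{MG}, $\dot M_G\to2\Gamma_G$ and $M_G\sim2|\Gamma_G|(t_1-t)$. Consequently, for $t$ close to $t_1$,
\[
 -\frac d{dt}H(\bz)=\|\dot\bz\|^2\ge\sum_{i\in G}d_i^2|\dot w_i|^2\ge\frac{\dot M_G^2}{4M_G}\ge\frac{c}{t_1-t}
\]
with $c>0$, and $H(\bz)\to-\infty$.

\medskip
\emph{Property \eqref{V:suf}.} Let $Y$ be the set of centred configurations in $Y_n$, and let $X:=Y/\C^*$ be the space of shapes. Both $\wH$ and the flow \eqref{shape} descend to $X$. We set $X_L:=\{\wH<-L\}\subset X$, and denote the Euler characteristic by $\chi$. We claim that
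\begin{equation}\label{euler}
 \chi(X)=(-1)^n(n-2)!\qquad\text{and}\qquad\chi(X_L)=0\quad\text{for all large }L .
\end{equation}

Assume \eqref{euler}, and suppose that there is no total collision. By Lemma~\ref{l:shape}, $\wH$ then has no critical point, and every centred solution ends at a time $T_1<T_0$. There is a cluster at $T_1$, since otherwise the solution could be extended. As $\|\bz\|$ stays away from zero, Property~\eqref{V:nec} gives $\wH\to-\infty$. Hence every orbit in $X$ reaches $\{\wH\le-L-1\}$. The time at which it does so is continuous in the starting point, because $\wH$ decreases at a non-zero rate. Flowing until this time is a deformation retraction of both $X$ and $X_L$ onto $\{\wH\le-L-1\}$. Thus $\chi(X)=\chi(X_L)$, which contradicts \eqref{euler}.

It remains to prove \eqref{euler}. By placing $z_1$ at $0$ and $z_2$ at $1$, we identify $X$ with the space of $n-2$ distinct ordered points in $\C\setminus\{0,1\}$. Forgetting these points one by one gives fibre bundles whose fibres are planes with $n-1,\dots,2$ punctures. This yields the value of $\chi(X)$.

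For $X_L$ we use the compactly supported Euler characteristic $\chi_c$. It is additive on semialgebraic sets, and by Poincar\'e duality it equals $\chi$ on semialgebraic manifolds of even dimension. If $W\subset\C^N$ is a closed complex algebraic set, then
\begin{equation}\label{sull}
 \chi_c\big(W\cap\{\|\bz\|>r\}\big)=0\qquad\text{for all large }r .
\end{equation}
This is a form of a theorem of Sullivan \cite{Sul71}. It follows from the identity $\chi_c(W)=\chi(W)$ \cite[pp.~141--142]{Ful93}, because for large $r$ the compact set $W\cap\{\|\bz\|\le r\}$ is a deformation retract of $W$ \cite[Sec.~9.3]{BCR98}.

Let $Z:=\{\bz\in Y:F(\bz)=1\}$. Since $F$ is homogeneous of degree $\Gamma\ne0$, the projection $Z\to X$ is a covering with $|\Gamma|$ sheets. On $Z$ we have $\wH=\Gamma\log\|\bz\|$. As $\Gamma<0$, the preimage of $X_L$ is $Z\cap\{\|\bz\|>r\}$ with $r=e^{L/|\Gamma|}$. Write $F=P/Q$ with polynomials $P$ and $Q$ which have no zeros in $Y_n$. Then $Z=W\setminus W'$, where $W$ is the set of centred $\bz\in\C^n$ with $P=Q$, and $W':=W\cap\{\prod_{i<j}(z_i-z_j)=0\}$. Both sets are closed and algebraic. By \eqref{sull} and additivity,
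\[
 |\Gamma|\,\chi(X_L)=\chi\big(Z\cap\{\|\bz\|>r\}\big)=\chi_c\big(Z\cap\{\|\bz\|>r\}\big)=0 .\qedhere
\]
\end{proof}

\section{Six vortices}\label{s:six}

We now consider \emph{even} configurations, which have vortices of degree $-1$ at $\pm z_1$ and of degree $+1$ at $\pm z_2$ and $\pm z_3$. We identify them with the points $(z_1,z_2,z_3)$ of an open set $Y_{\rm e}\subset\C^3$. Classical solutions stay even. We have $\Gamma=-1$ and $T_0=|z_1|^2+|z_2|^2+|z_3|^2$. Let
\[
 K:=\{\ba\in Y_{\rm e}:T_1(\ba)=T_0(\ba)\}
\]
be the set of data which lead to a total collision. The configuration \eqref{a0} lies in the convex cone
\[
 \Delta:=\big\{(\sqrt\alpha,\sqrt\beta,i\sqrt\gamma):0<\alpha<\beta,\ \gamma>0\big\}.
\]
This cone is invariant, and on it the ODE becomes
\begin{equation}\label{abc}
 \dot\alpha=1+\frac{4\alpha}{\beta-\alpha}-\frac{4\alpha}{\alpha+\gamma},\qquad
 \dot\beta=1-\frac{4\beta}{\beta-\alpha}+\frac{4\beta}{\beta+\gamma},\qquad
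 \dot\gamma=1-\frac{4\gamma}{\alpha+\gamma}+\frac{4\gamma}{\beta+\gamma}.
\end{equation}

\begin{thm}[Solutions near $\ba^\circ$]\label{t:six}\
\begin{enumerate}[(i)]
\item\label{six:ss} \emph{(Self-similar collision).} The only critical points of $\wH$ in $\Delta$ are the positive multiples of $\ba^\circ$. The solutions of \eqref{V} which start from $\ba^\circ$ are exactly the $\mu^{\sigma,\omega}$ in \eqref{mu}.
\item\label{six:off} \emph{(Uniqueness off $K$).} For $\ba\in Y_{\rm e}\setminus K$ the solution of \eqref{V} is unique. For $t\ge T_1(\ba)$ it equals $\delta_z+\delta_{-z}$ with
\begin{equation}\label{out}
 z^2=\big(\varrho(\ba)+t-T_1(\ba)\big)\,\omega(\ba),\qquad\varrho(\ba)>0,\quad\omega(\ba)\in S^1 .
\end{equation}
The set $Y_{\rm e}\setminus K$ is open, and $T_1$, $\varrho$ and $\omega$ are continuous on it.
\item\label{six:thin} \emph{(Size of $K$).} For $\ba\in K$, the shape $\xi(s)$ converges to a critical point of $\wH$. The set $K$ lies in a countable union of $C^1$ submanifolds of $\C^3$ of real codimension at least two.
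\item\label{six:loop} \emph{(Winding).} Every ball $B\subset Y_{\rm e}$ centred at $\ba^\circ$ contains a loop in $B\setminus K$ along which $\omega$ has non-zero winding number.
\end{enumerate}
\end{thm}

\begin{proof}
We say that a group of vortices has type $(p,q)$ if it consists of $p$ positive and $q$ negative ones. The following list will be used twice. A proper subgroup $G$ with $|G|\ge2$ which is either symmetric under $x\mapsto-x$ or disjoint from its mirror image has one of these types:
\begin{equation}\label{types}
\begin{array}{c|cccc|ccc}
 &\multicolumn{4}{c|}{\text{symmetric}}&\multicolumn{3}{c}{\text{disjoint}}\\
 (p,q)&(2,0)&(0,2)&(4,0)&(2,2)&(2,0)&(1,1)&(2,1)\\ \hline
 \Gamma_G&1&1&6&-2&1&-1&-1
\end{array}
\end{equation}

\medskip
\emph{Property \eqref{six:ss}.} The right-hand sides in \eqref{abc} add up to $-1$. Hence a point of $\Delta$ is critical if and only if
\[
 \frac{\dot\alpha}\alpha=\frac{\dot\beta}\beta=\frac{\dot\gamma}\gamma=-\lambda,\qquad\lambda:=\frac1{\alpha+\beta+\gamma}.
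\]
Since $\alpha\ne\beta$, these three equations are equivalent to the pair $\dot\alpha/\alpha+\dot\beta/\beta-\dot\gamma/\gamma=-\lambda$ and $\dot\gamma/\gamma=-\lambda$. The first of them reads $\frac1\alpha+\frac1\beta=\frac1\gamma-\lambda$, that is,
\[
 \alpha\beta=\gamma(\alpha+\beta+\gamma).
\]
It implies $(\alpha+\gamma)(\beta+\gamma)=2\alpha\beta$ and $\frac1\gamma+\lambda=\frac{\alpha+\beta+2\gamma}{\alpha\beta}$. The second equation then becomes $\alpha+\beta+2\gamma=2(\beta-\alpha)$. Thus $\beta=3\alpha+2\gamma$ and $3\gamma^2+2\alpha\gamma-3\alpha^2=0$, which gives
\[
 \alpha:\beta:\gamma=3:(7+2\sqrt{10}):(\sqrt{10}-1).
\]
This is the ray through $\ba^\circ$, and $T_0(\ba^\circ)=\tau$.

By Corollary~\ref{c:V}, every solution from $\ba^\circ$ agrees with \eqref{mu} up to time $\tau$. Afterwards it consists of a vortex of degree two at rest, until possibly two simple vortices emerge. Their first moment vanishes, so they are located at $\pm z$ with $\dot{\overline z}=1/(2z)$. Hence $\arg z$ is constant and $\frac d{dt}|z|^2=1$. These two vortices neither collide nor split.

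\medskip
\emph{Property \eqref{six:off}.} Let $\ba\notin K$. Each cluster at $T_1(\ba)$ appears in \eqref{types} and has $\Gamma_G<0$. Hence there is either one cluster of type $(2,2)$ at the origin, or a pair of opposite clusters of type $(1,1)$ or $(2,1)$. In each case $\mu(T_1)=\delta_z+\delta_{-z}$ with $z\ne0$. Corollary~\ref{c:V} gives uniqueness, and \eqref{out} follows as above.

To prove continuity, let $y_1,\dots,y_k$ be the distinct limits of the six positions at $T_1(\ba)$, where $k\ge2$, and let $G_l$ be the group which tends to $y_l$. Take $r>0$ small. Consider any classical solution, during a time interval in which each $G_l$ lies in the disc $B_r(y_l)$. By \eqref{w} and \eqref{MG},
\[
 |\dot y_{G_l}|\le C,\qquad\text{and}\qquad\dot M_{G_l}\le-1\quad\text{if }|G_l|\ge2,
\]
with $C$ independent of $r$. Choose $\eta\in(0,r)$ with $\sqrt\eta+C\eta<r/2$. Then choose $t'\in(T_1(\ba)-r,T_1(\ba))$ such that the solution from $\ba$ satisfies $|y_{G_l}-y_l|<r/2$ and $M_{G_l}<\eta$ at time $t'$, for all $l$. The same holds for the solution from any $\ba'$ close to $\ba$. By the two bounds above, this solution remains in the discs and has its first collision between $t'$ and $t'+\eta$.

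That collision is not total, so $\ba'\notin K$. It leaves two positive vortices, and it conserves the total degree in each disc. Hence these two vortices lie in the discs around $\pm z$. Since $r$ is arbitrarily small, $T_1$ and $z^2=\varrho\,\omega$ are continuous at $\ba$.

\medskip
\emph{Property \eqref{six:thin}.} For $\xi$ in the unit sphere of $Y_{\rm e}$, let $\ell(\xi)$ be the least distance between two of the six vortices. We first show that there are $c,\ell_0>0$ such that
\begin{equation}\label{PS}
 \|\nabla\wH(\xi)\|\ge c/\ell(\xi)\qquad\text{whenever }\ell(\xi)<\ell_0 .
\end{equation}
Otherwise there is a sequence with $\ell\to0$ and $\ell\,\|\nabla H\|\to0$. Along a subsequence, a fixed vortex $\xi_*$ belongs to a closest pair, and all ratios $|\xi_i-\xi_j|/\ell$ converge in $[1,\infty]$. Let $G$ be the group of vortices whose distance to $\xi_*$ is $O(\ell)$. It is a proper subgroup with $|G|\ge2$, and it is symmetric or disjoint from its mirror image. Moreover,
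\[
 \sum_{i\in G}(\xi_i-\xi_*)\cdot\nabla_iH=-\Gamma_G+o(1),
\]
and the left-hand side is $O(\ell\,\|\nabla H\|)$. This gives $\Gamma_G=0$, in contradiction with \eqref{types}.

Let $\ba\in K$, so that $\xi(s)$ exists for all $s\ge0$. We have $|\wH|\le C(1+|\log\ell|)$. If $\wH(\xi(s))$ tended to $-\infty$, then \eqref{PS} would give $\frac d{ds}\wH\le-c'e^{c'|\wH|}$ for large $s$ and some $c'>0$. This would force blow-up at a finite $s$. Hence $\wH$ is bounded below along the orbit, and $\int_0^\infty\|\nabla\wH\|^2\,ds<\infty$. While $\ell<\ell_0$, \eqref{PS} also gives
\[
 \Big|\frac d{ds}\log\ell\Big|\le\frac C\ell\,\|\nabla\wH\|\le\frac Cc\,\|\nabla\wH\|^2\qquad\text{for a.e. }s .
\]
Thus $\ell$ stays away from zero, and the orbit remains in a compact subset of $Y_{\rm e}$. A precompact orbit of an analytic gradient flow converges to a critical point \cite{Loj84}.

Next let $\xi$ be any critical point on the unit sphere of $Y_{\rm e}$, and let $q$ be the Hessian form of $\wH$ at $\xi$. Let $N\subset\C^3$ be the complex orthogonal complement of $\xi$, which has real dimension four. Since $H=-\log|F|$ is harmonic on complex lines,
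\[
 q(v)+q(iv)=2\Gamma\|v\|^2<0\qquad\text{for all }v\in N\setminus\{0\}.
\]
A real subspace $N'\subset N$ on which $q\ge0$ therefore satisfies $N'\cap iN'=\{0\}$, and has dimension at most two. Hence $q$ has at least two negative eigenvalues on the sphere.

We apply the centre-stable manifold theorem \cite[Thm.~III.7]{Shu87} to the time-one map of \eqref{shape}. It gives a neighbourhood of $\xi$ in the sphere, and a $C^1$ submanifold of codimension at least two which contains every point whose forward orbit stays in that neighbourhood. Countably many of these neighbourhoods cover the critical set. Hence the unit vectors in $K$ lie in the preimages of countably many such submanifolds under the iterates of the time-one map. As $K$ is a cone, Property~\eqref{six:thin} follows.

\medskip
\emph{Property \eqref{six:loop}.} The map $\kappa(z_1,z_2,z_3):=(\overline z_1,\overline z_2,-\overline z_3)$ reflects a configuration in the real axis. It fixes $\Delta$ pointwise, it preserves $K$ and $B$, and $\omega\circ\kappa=\overline\omega$. Hence $\Delta\setminus K$ is the union of the relatively open sets
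\[
 U_\pm:=\{\ba\in\Delta\setminus K:\omega(\ba)=\pm1\}.
\]

Both sets are non-empty. First take $(\alpha,\beta,\gamma)=(1,\frac54,1)$. By \eqref{abc},
\[
 \dot\beta-\dot\alpha\le8-4\,\frac{\alpha+\beta}{\beta-\alpha},\qquad\dot\alpha+\dot\beta\ge-2,\qquad\dot\gamma\ge-3 .
\]
Thus a collision occurs before time $\frac1{32}$, while $\gamma$ is still positive. The vortices on the imaginary axis survive, and $\omega=-1$. Next take $(\alpha,\beta,\gamma)=(1,100,1)$. As long as $\alpha+\gamma\le2$ and $\beta\ge50$,
\[
 \dot\alpha+\dot\gamma=-2+\frac{4\alpha}{\beta-\alpha}+\frac{4\gamma}{\beta+\gamma}\le-1,\qquad\dot\beta\ge-4 .
\]
Thus a collision occurs before time $2$, while $\beta>90$. The vortices at $\pm\sqrt\beta$ survive, and $\omega=1$.

We claim that $\ba^\circ$ lies in the closure of both $U_+$ and $U_-$. Suppose that a neighbourhood $O$ of $\ba^\circ$ in $\Delta$ misses $U_-$, and let $\ba\in K\cap\Delta$. By Properties~\eqref{six:ss} and~\eqref{six:thin}, a multiple of the solution from $\ba$ lies in $O$ at some time before the collision. The same is then true for all nearby data in $\Delta$. Since $\omega$ is unchanged by the flow and by scaling, these data are not in $U_-$. Hence $\Delta\setminus U_-=U_+\cup(K\cap\Delta)$ is open in $\Delta$, which contradicts the connectedness of $\Delta$. The argument for $U_+$ is the same.

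Pick $\ba_\pm\in U_\pm\cap B$. By Property~\eqref{six:thin}, the lines which join $\ba_+$ or $\ba_-$ to a point of $K$ fill a set of Lebesgue measure zero in $\C^3$. Hence we can join $\ba_+$ to $\ba_-$ by two segments in $B\setminus K$. Along this path the argument of $\omega$ increases by $(2k+1)\pi$ for some integer $k$. We return to $\ba_+$ along the image of the path under $\kappa$. Conjugation and reversal each change the sign of the increment, so the argument increases by $(2k+1)\pi$ again. The winding number of the resulting loop is $2k+1\ne0$.
\end{proof}

\section{The Ginzburg--Landau equation}\label{s:GL}

\subsection{Notation}

For $u:\C\to\C$ and $\Omega\subset\C$ we set
\[
 E_\e(u;\Omega):=\int_\Omega\frac{|\nabla u|^2}2+\frac{(1-|u|^2)^2}{4\e^2},\qquad
 j(u):=\operatorname{Im}(\overline u\,\nabla u),\qquad Ju=\tfrac12\operatorname{curl}j(u),
\]
and $E_\e(u):=E_\e(u;\C)$. Convergence of Jacobians is meant in the sense of distributions. All our initial data are smooth, have finite energy, and satisfy $|u|\le1$. For such data \eqref{GL} has a unique bounded solution. It satisfies $|u|\le1$ and
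\begin{equation}\label{diss}
 E_\e(u(0))-E_\e(u(t))=\frac2{|\log\e|}\int_0^t\!\!\int_\C|\partial_tu|^2 .
\end{equation}

\subsection{Known results}

We use three results from the literature. The first concerns maps at a fixed time.

\begin{thm}[Compactness and lower bound; \cite{Jer99,JS02,AP14}]\label{t:LB}
Let $E_\e(v_\e)\le C|\log\e|$. Then, along a subsequence, $Jv_\e\to\pi\sum_id_i\delta_{y_i}$, where the sum is finite, the $y_i$ are distinct and the $d_i$ are integers. For any such limit, $\pi\sum|d_i|\le\liminf E_\e(v_\e)/|\log\e|$. If $|d_i|=1$ and $B_{2r}(y_i)$ contains no other $y_j$, then
\[
 \liminf_{\e\to0}\Big(E_\e\big(v_\e;B_r(y_i)\big)-\pi\log\frac r\e\Big)\ge-C_0
\]
with a universal constant $C_0$.
\end{thm}

The second is a consequence of the product estimate of Sandier and Serfaty, applied on large discs.

\begin{thm}[Continuity in time; {\cite[Thm.~3]{SS04b}}]\label{t:SS}
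Let $I$ be a compact interval, and let $v_\e:I\times\C\to\C$ satisfy
\[
 \sup_{t\in I}E_\e(v_\e(t))+\int_I\int_\C|\partial_tv_\e|^2\le C|\log\e| .
\]
Then, along a subsequence, $Jv_\e(t)\to\pi\nu(t)$ for every $t\in I$, and $t\mapsto\nu(t)$ is weakly continuous.
\end{thm}

The third is the motion law of Bethuel, Orlandi and Smets, written in the time scale of \eqref{GL}.

\begin{thm}[Motion law; \cite{BOS07}, building on \cite{BOS05,SBO07}]\label{t:BOS}
Let $u_\e$ solve \eqref{GL} with $E_\e(u_\e(0))\le C|\log\e|$. Along a subsequence there are a function $c:(0,\infty)\to\R^2$ and, for each $t>0$, finitely many points $z_i(t)$ with integer degrees $d_i(t)$, such that the following holds.
\begin{enumerate}[(i)]
\item The set $\Sigma$ of all $(t,z_i(t))$ is closed in $(0,\infty)\times\C$. Locally uniformly on its complement, $|u_\e|\to1$ and
\begin{equation}\label{j}
 j(u_\e)(t,x)\to\sum_id_i(t)\,\frac{(x-z_i(t))^\perp}{|x-z_i(t)|^2}+c(t).
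\end{equation}
\item Finitely many times divide $(0,\infty)$ into open intervals on which the number of vortices and their degrees are constant. On each of them the vortices satisfy the ODE in \eqref{V}, with an additional force proportional to $d_i\,c(t)^\perp$.
\end{enumerate}
\end{thm}

In this setting we put $\mu(t):=\sum_id_i(t)\delta_{z_i(t)}$, and note three consequences.
\begin{enumerate}[(a)]
\item $Ju_\e(t)\to\pi\mu(t)$ for every $t>0$. Indeed, by \eqref{j} every limit in Theorem~\ref{t:LB} is supported on the points $z_i(t)$, and its masses are given by the circulation of \eqref{j} around them.
\item $\mu$ is weakly continuous on $(0,\infty)$. To see this, fix $t_0$, a compact set, and small discs around the points $z_i(t_0)$. As $\Sigma$ is closed, for $t$ near $t_0$ all vortices in the compact set lie in these discs. The total degree in each disc is constant, because the limit in \eqref{j} is continuous off $\Sigma$. Finally, $\sum|d_i(t)|$ is bounded.
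\item If $u_\e(0,-x)=u_\e(0,x)$, then $c=0$. Indeed, $u_\e$ stays even, so the limit in \eqref{j} is odd in $x$, and it tends to $c(t)$ as $|x|\to\infty$.
\end{enumerate}

\subsection{Prepared initial data}\label{s:data}

Theorem~\ref{t:BOS} concerns positive times only. We now connect it to the initial configuration. Fix a smooth map $U(x)=f(|x|)\,x/|x|$ with $0\le f\le1$ and $f=1$ on $[1,\infty)$. Set $U_{+1}:=U$ and $U_{-1}:=\overline U$. For simple vortices at $\ba\in Y_n$ with total degree zero we define
\begin{equation}\label{data}
 u^\circ_\e[\ba](x):=\prod_{i=1}^nU_{d_i}\Big(\frac{x-a_i}\e\Big).
\end{equation}
Outside the cores, the gradient of this map is bounded by $C\sum|x-a_i|^{-1}$, and it is $O(|x|^{-2})$ at infinity. Direct integration gives, locally uniformly in $\ba$,
\begin{equation}\label{en}
 E_\e(u_\e^\circ[\ba])\le\pi n|\log\e|+C_1 .
\end{equation}

The next lemma is classical in bounded domains \cite{Lin96,JS98,SS04a}. We include a proof for the plane.

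\begin{lem}[Before the first collision]\label{l:neutral}
Let $\sum d_i=0$ and $\ba_\e\to\ba\in Y_n$. Let $u_\e$ solve \eqref{GL} with datum $u_\e^\circ[\ba_\e]$, and let $\bz$ be the classical solution from $\ba$. Then $Ju_\e(t)\to\pi\sum d_i\delta_{z_i(t)}$ for all $t\in[0,T_1(\ba))$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $\e\to0$. Hence we may assume that Theorem~\ref{t:BOS} applies, with limit $\mu$. Fix $T<T_1(\ba)$. By Theorem~\ref{t:LB} there is a constant $C_T$ with the following property: if $Jv_\e\to\pi\sum d_i\delta_{z_i(t)}$ for some $t\le T$, and $E_\e(v_\e)=O(|\log\e|)$, then
\begin{equation}\label{CT}
 \liminf_{\e\to0}\big(E_\e(v_\e)-\pi n|\log\e|\big)\ge-C_T .
\end{equation}
Take $\Lambda>\max\{C_1+C_T,0\}$. Let $t_\e$ be the first time in $[0,T]$ at which the energy of $u_\e$ has dropped by $\Lambda$, and set $t_\e:=T$ if there is no such time. We may assume that $t_\e\to t_*$.

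Let $v_\e(t):=u_\e(\min\{t,t_\e\})$ for $t\ge0$, and $v_\e(t):=u_\e(0)$ for $t<0$. By \eqref{diss}, Theorem~\ref{t:SS} applies to $v_\e$ on $[-1,T+1]$. Its limit $\nu$ is weakly continuous. It equals $\sum d_i\delta_{a_i}$ for $t\le0$, it equals $\mu$ on $(0,t_*)$, and it is constant for $t\ge t_*$.

We claim that $\nu(t)=\sum d_i\delta_{z_i(t)}$ on $[0,t_*]$. By continuity, it is enough to show that if this holds up to a time $t_0<t_*$, then it holds slightly longer. By \eqref{en} and Theorem~\ref{t:LB}, $\nu(t)$ has total variation at most $n$. Hence, for $t>t_0$ close to $t_0$, it consists of $n$ simple vortices, which are close to the points $z_i(t_0)$ and depend continuously on $t$. By \eqref{en} and the local lower bound in Theorem~\ref{t:LB}, the energy of $u_\e(t)$ outside small discs around them is bounded as $\e\to0$. Since $|j(u_\e)|\le|\nabla u_\e|$, the limit in \eqref{j} is square integrable near infinity. Thus $c(t)=0$. The vortices then solve the ODE in \eqref{V} except at finitely many times, and the claim follows from uniqueness for the ODE.

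Finally, $Ju_\e(t_\e)=Jv_\e(T+1)\to\pi\nu(t_*)$. By \eqref{en} and \eqref{CT}, the energy drop up to time $t_\e$ is at most $C_1+C_T+o(1)$, which is less than $\Lambda$. Hence $t_\e=T$ for small $\e$, and $t_*=T$.
\end{proof}

Now let the total degree $D$ of the simple vortices at $\ba$ be arbitrary. For large $R$ we add $|D|$ simple vortices of degree $-\operatorname{sign}D$ at the points $Re^{2\pi ik/|D|}$, $k=1,\dots,|D|$. We denote by $u_{\e,R}[\ba]$ the solution of \eqref{GL} whose datum is \eqref{data} for this enlarged configuration. If $\ba\in Y_{\rm e}$, then the additional vortices lie at $\pm R$. In that case the datum is an even function of $x$, because $U$ is odd.

\begin{prop}[Compactness]\label{p:comp}
Fix degrees $d_i=\pm1$ and a compact set $\cA\subset Y_n$, and let $T_\cA:=\inf_\cA T_1>0$. There are radii $R_\e\to\infty$ such that $u_\e[\ba]:=u_{\e,R_\e}[\ba]$ has the following property. If $\e_k\to0$ and $\ba_k\to\ba$ in $\cA$, then along a subsequence
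\[
 Ju_{\e_k}[\ba_k](t)\to\pi\mu(t)\qquad\text{for every }t\ge0 .
\]
Here $\mu$ is weakly continuous on $[0,\infty)$, and on $[0,T_\cA)$ it is the classical solution from $\ba$. If $\cA\subset Y_{\rm e}$, then $\mu$ is a solution of \eqref{V}.
\end{prop}

\begin{proof}
Let $\mu[\ba]$ be the measure given by the classical solution from $\ba$. Fix $t<T_\cA$ and $\varphi\in C_c^\infty(\C)$. Up to time $t$, the additional vortices move with speed $O(1/R)$, and exert forces $O(1/R)$ on the others. By Lemma~\ref{l:neutral}, the compactness of $\cA$ and continuous dependence for the ODE,
\[
 \lim_{R\to\infty}\,\limsup_{\e\to0}\,\sup_{\ba\in\cA}\Big|\int\varphi\,Ju_{\e,R}[\ba](t)-\pi\int\varphi\,d\mu[\ba](t)\Big|=0 .
\]
Fix a countable family of test functions which separates finite measures. We let $R_\e\to\infty$ so slowly that the supremum above, evaluated at $R=R_\e$, tends to zero for each of these functions and each rational $t<T_\cA$. By \eqref{en} we can also require that the initial energy is at most $(\pi(n+|D|)+1)|\log\e|$ on $\cA$.

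Then Theorem~\ref{t:BOS} applies to $u_{\e_k}[\ba_k]$. By (a), its limit $\mu$ equals $\mu[\ba]$ at rational times in $(0,T_\cA)$. By (b), it does so at all times in $(0,T_\cA)$, and hence it extends continuously to $t=0$. The convergence at $t=0$ is clear from \eqref{data}. For even data, (c) shows that $\mu$ satisfies Definition~\ref{d:V}.
\end{proof}

\section{Passing to the limit $\e\to0$}\label{s:lim}

Let $\cA\subset Y_{\rm e}$ be a closed ball centred at $\ba^\circ$, and let $u_\e[\ba]$ be as in Proposition~\ref{p:comp}.

\begin{thm}[Main theorem]\label{t:main}
For every $\sigma\in[\tau,\infty]$ and $\omega\in S^1$ there are $\ba_\e\in\cA$ such that $\ba_\e\to\ba^\circ$ and
\[
 Ju_\e[\ba_\e](t)\to\pi\mu^{\sigma,\omega}(t)\qquad\text{as $\e\to0$, for every }t\ge0 .
\]
Conversely, if $\e_k\to0$ and $\ba_k\to\ba^\circ$ in $\cA$, then along a subsequence the Jacobians converge for every $t\ge0$ to one of the $\pi\mu^{\sigma,\omega}$.
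\end{thm}

The proof uses the second complex moment of the Jacobian. For $T>\tau$, choose $\varphi_T\in C_c^\infty(\C)$ which equals $1$ on $\{|x|^2\le T+\max_\cA T_0\}$, and set
\[
 \Phi_\e^T(\ba):=\frac1{2\pi}\int_\C\varphi_T(x)\,x^2\,Ju_\e[\ba](T,x)\,dx\ \in\C .
\]
By \eqref{mu} and \eqref{out}, the limiting vortices below lie in the set where $\varphi_T=1$. If the Jacobian at time $T$ converges to $\pi(\delta_z+\delta_{-z})$, then $\Phi^T_\e$ converges to $z^2$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The converse follows from Proposition~\ref{p:comp} and Theorem~\ref{t:six}\eqref{six:ss}.

Let $\sigma<\infty$, and set $T:=\sigma+1$ and $\zeta_k:=(1-\frac1k)\,\omega$. Then $|\zeta_k|<T-\tau$. By Lemma~\ref{l:onto} below, for each $k$ and all sufficiently small $\e$ there is a configuration within distance $1/k$ of $\ba^\circ$ at which $\Phi^T_\e=\zeta_k$. Letting $k$ tend to infinity slowly as $\e\to0$, we obtain
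\[
 \ba_\e\to\ba^\circ\qquad\text{and}\qquad\Phi_\e^T(\ba_\e)\to\omega .
\]
By the converse, every sequence $\e\to0$ has a subsequence with limit $\pi\mu^{\sigma',\omega'}$ for some $\sigma'$ and $\omega'$. The moment at time $T$ gives $(T-\sigma')_+\,\omega'=\omega$. Hence $\sigma'=\sigma$ and $\omega'=\omega$, and the whole family converges.

Let $\sigma=\infty$. For each $k$ we have just constructed a family $\ba_\e^k\to\ba^\circ$ with limit $\pi\mu^{\tau+k,1}$. It satisfies $\Phi^m_\e(\ba^k_\e)\to0$ for all integers $m\in(\tau,\tau+k]$. Let $k(\e)\to\infty$ so slowly that $\ba_\e:=\ba_\e^{k(\e)}$ tends to $\ba^\circ$ and $\Phi_\e^m(\ba_\e)\to0$ for every integer $m>\tau$. Then every subsequential limit has $(m-\sigma')_+=0$ for all such $m$, and thus $\sigma'=\infty$.
\end{proof}

\begin{lem}[Prescribing the moment]\label{l:onto}
Let $T>\tau$, $|\zeta|<T-\tau$ and $\delta>0$. For all sufficiently small $\e$ there is $\ba\in\cA$ with $\|\ba-\ba^\circ\|<\delta$ and $\Phi^T_\e(\ba)=\zeta$.
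\end{lem}

\begin{proof}
Since $T_0$ is continuous and $T_0(\ba^\circ)=\tau$, there is a ball $B\subset\cA$ centred at $\ba^\circ$, of radius less than $\delta$, on which $T-T_0>|\zeta|$. On $B\setminus K$ we set
\[
 \Phi(\ba):=\big(\varrho(\ba)+T-T_1(\ba)\big)\,\omega(\ba),
\]
which is the value of $z^2$ in \eqref{out} at time $T$. This map is continuous, and $|\Phi|>T-T_0>|\zeta|$. Let $\mathcal L\subset B\setminus K$ be the loop from Theorem~\ref{t:six}\eqref{six:loop}. Along $\mathcal L$, the map $\Phi$ has the same non-zero winding number around $\zeta$ as $\omega$ has around the origin.

We claim that $\Phi^T_\e\to\Phi$ uniformly on $\mathcal L$. Let $\e_k\to0$ and $\ba_k\to\ba$ in $\mathcal L$. By Proposition~\ref{p:comp}, every subsequential limit of the Jacobians is given by a solution of \eqref{V} which starts from $\ba$. That solution is unique by Theorem~\ref{t:six}\eqref{six:off}. Hence $\Phi^T_{\e_k}(\ba_k)\to\Phi(\ba)$, and the claim follows from the compactness of $\mathcal L$ and the continuity of $\Phi$.

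For fixed $\e$, the map $\Phi_\e^T$ is continuous on all of $B$, including $K$. Indeed, the datum \eqref{data} depends continuously on $\ba$ in $L^\infty(\C)$, and by Duhamel's formula the solution at time $T$ then depends continuously on $\ba$ in $W^{1,\infty}(\C)$.

For small $\e$, the claim shows that $\Phi_\e^T$ has non-zero winding number around $\zeta$ along $\mathcal L$. Since $\mathcal L$ is contractible in $B$, the map $\Phi_\e^T$ takes the value $\zeta$ in $B$.
\end{proof}

Finally, we transfer the collisions of Theorem~\ref{t:V} to the Ginzburg--Landau equation.

\begin{cor}\label{c:pq}
Let $p,q\ge0$ satisfy \eqref{pq} and $p+q\ge2$. Then there are a configuration $\ba$ of $p$ positive and $q$ negative simple vortices, and solutions $u_\e[\ba]$ of \eqref{GL} as in Proposition~\ref{p:comp}, with the following property. For $t<T_1(\ba)$, the Jacobians converge to $\pi$ times the classical solution from $\ba$. All $p+q$ vortices of this solution tend to the origin as $t\nearrow T_1(\ba)$, and
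\[
 Ju_\e[\ba]\big(T_1(\ba)\big)\to\pi(p-q)\,\delta_0 .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t:V}\eqref{V:suf} there is a centred $\ba$ which leads to a total collision. We apply Proposition~\ref{p:comp} with $\cA=\{\ba\}$. Every subsequential limit is the classical solution on $[0,T_1(\ba))$, and by continuity it equals $(p-q)\delta_0$ at $T_1(\ba)$.
\end{proof}

\end{document}
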